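\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\e}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}

\title{Bounds on the neutrino signal from dark matter annihilation in the Sun for arbitrary non-standard interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations with one real parameter at a time have shown that non-standard neutrino interactions (NSI) change the muon track rate from dark matter annihilation in the Sun by up to 30\%. We prove upper and lower bounds on this rate that hold for all NSI in the Sun, with any phases and any radial dependence. They apply at every dark matter mass and include absorption, neutral current scattering and $\nu_\tau$ regeneration. When scattering is negligible the bounds are optimal: the rate spans a factor of 2.3 in the $\tau^+\tau^-$ channel, at most 1.8 in $b\bar b$ and about 1.07 in $W^+W^-$. For a strong position independent potential we reduce the eight NSI parameters to two numbers, one of which controls regeneration. In a solvable model the signal then falls below the standard one by a power of the dark matter mass. For the allowed value $\e_{\mu\tau}=-0.01$ we estimate a reduction of 30--50\% at 10~TeV.
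\end{abstract}

\section{Introduction}

Dark matter particles that scatter on solar nuclei can become bound to the Sun, sink to its center and annihilate there~\cite{Silk}. IceCube has searched for the resulting neutrinos for masses from 20~GeV to 10~TeV, and sets leading limits on spin dependent scattering off protons~\cite{IC}. To turn an event count into a limit one must know how neutrinos cross the Sun. They oscillate, lose energy in neutral current (NC) scattering and are absorbed in charged current (CC) scattering. An absorbed $\nu_\tau$ is regenerated at lower energy when the tau decays.

Non-standard interactions with matter~\cite{Wolf} change the oscillations. Demidov~\cite{Dem} simulated their effect for masses up to 1~TeV. He found corrections of at most 30\% to the track rate, and factors of up to 4--5 in the electron neutrino spectra. That study takes one real, position independent parameter at a time, sets the CP phase to zero and leaves out the effect of NSI on scattering. We know of no later treatment. The NSI matrix has eight parameters and depends on the radius, so a scan of this kind cannot show that the limits are safe.

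In this paper we remove these restrictions. The main result, Theorem~\ref{th:main}, bounds the rate on both sides by the solutions of scalar equations that do not contain the Hamiltonian. The bounds are optimal without scattering (Proposition~\ref{pr:transp}), and in two cases with it (Proposition~\ref{pr:opt}). We then solve the limit of a strong constant potential (Theorem~\ref{th:const}). In a model with cross sections linear in energy, this limit shows that the suppression by NSI grows without bound with the mass (Theorem~\ref{th:power}).

Several ingredients come from earlier work. The transport equation is that of Cirelli et al.~\cite{Cir}. Lehnert and Weiler~\cite{LW} noted that a flavor democratic flux is unaffected by oscillations. The restriction of an incoherent flux to mixtures of mass eigenstates, and related unitarity bounds, are known for astrophysical neutrinos~\cite{BBW,ABM}, where the flux is conserved. Following the spectrum of a density matrix under an arbitrary Hamiltonian is a method of quantum control~\cite{STK,MEDS}. The limit spectrum for heavy dark matter was studied in~\cite{Crotty,Cir}, and a scalar model with linear cross sections was solved in~\cite{Cir}. Our moment method is standard in fragmentation theory~\cite{Bertoin}. Finally, Ref.~\cite{Dem} observed a 10\% loss at 1~TeV for non-zero $\e_{\mu\tau}$, and traced it to fast $\nu_\tau$--$\nu_\mu$ oscillations followed by absorption. The power law found here is the continuation of that effect.

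Section~2 fixes the equations. Section~3 treats propagation without scattering and Section~4 the full problem. We conclude in Section~5. All numbers are evaluated from closed formulas, and no simulation is used.

\section{NSI and neutrino transport in the Sun}

Let $\e^f$ be the Hermitian flavor matrix of vector NSI couplings to the fermion $f$, in units of $G_F$. The neutrino Hamiltonian is
\begin{equation}\label{eq:H}
H=\frac{1}{2E}\,U\diag(m_1^2,m_2^2,m_3^2)U^\dagger+V,\qquad
V=\sqrt2G_FN_e\,(\Pi_e+\e),
\end{equation}
\begin{equation}\label{eq:eps}
\e(r)=\e^e+2\e^u+\e^d+Y_n(r)\,(\e^u+2\e^d).
\end{equation}
Here $\Pi_\alpha$ and $\Pi_i$ project on flavor and mass eigenstates. The ratio $Y_n=N_n/N_e$ falls from about $1/2$ at the center to about $1/6$ at the surface $r=R$. For antineutrinos $U\to U^*$ and $V\to-V^*$. In this normalization the IceCube interval~\cite{ICnsi}, multiplied by $N_d/N_e\approx3$, reads $-0.012<\e_{\mu\tau}<0.009$ in the Earth.

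The flux per unit energy is a matrix $\rho(r,E)\ge0$ that obeys~\cite{Cir}
\begin{equation}\label{eq:tr}
\partial_r\rho=-i[H,\rho]-\gamma\rho+\tfrac12\Delta\{\Pi_\tau,\rho\}+\cN\rho
+\Pi_\tau\,\cT\rho_{\tau\tau}+(1-\Pi_\tau)\,\cL\bar\rho_{\tau\tau}.
\end{equation}
Antineutrinos obey the same equation with barred and unbarred quantities exchanged. The total scattering rate of $\nu_e$ and $\nu_\mu$ is $\gamma$, and that of $\nu_\tau$ is smaller by $\Delta\ge0$ because of the tau mass. The integral operators $\cN$, $\cT$ and $\cL$ move flux to lower energy. They describe NC scattering, regeneration of $\nu_\tau$, and the secondary $\nu_e$ and $\nu_\mu$ from tau decays. We need only that their kernels are non-negative, and that all rates are bounded between the detector threshold and the dark matter mass $m$. In the standard channels the source is
\begin{equation}\label{eq:src}
\rho_0=s_\ell(E)\,(1-\Pi_\tau)+s_\tau(E)\,\Pi_\tau .
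\end{equation}

The track rate is
\begin{equation}\label{eq:N}
N=\sum_{\nu,\bar\nu}\int dE\,A(E)\,\tr[W\rho(R,E)],\qquad W=\sum_iw_i\Pi_i ,
\end{equation}
where $A\ge0$ is the detector response. The number $w_i$ is the probability that a $\nu_i$ arriving at the Earth reaches the detector as $\nu_\mu$, so $\sum_iw_i=1$. We write these three numbers in order as $w_+\ge w_0\ge w_-$. Matter in the Earth, with or without NSI, enters only through them. In numerical statements we leave it out and use $w_i=|U_{\mu i}|^2$ from Table~\ref{tab:1}. For electron neutrinos one takes $w_i=|U_{ei}|^2$.

\begin{table}[ht]\centering
\begin{tabular}{|c|cccc|ccc|}\hline
&$\sin^2\theta_{12}$&$\sin^2\theta_{13}$&$\sin^2\theta_{23}$&$\delta_{CP}$&$|U_{\mu1}|^2$&$|U_{\mu2}|^2$&$|U_{\mu3}|^2$\\\hline
NH&0.308&0.02215&0.470&$212^\circ$&0.112&0.428&0.460\\
IH&0.308&0.02231&0.550&$274^\circ$&0.152&0.310&0.538\\\hline
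\end{tabular}
\caption{\label{tab:1}Best fit parameters of~\cite{NuFit}, with Super-Kamiokande atmospheric data, for normal (NH) and inverted (IH) hierarchy.}
\end{table}

\section{Evolution of WIMP neutrinos without scattering}

\subsection{Loss of coherence between the Sun and the Earth}

Equation~\eqref{eq:N} drops the interference between mass eigenstates, as is usual. Since we allow any potential, we must check that the Sun cannot cancel the vacuum phases. Let $L$ and $\ell$ be the path lengths in vacuum and in matter, and let $\delta m^2$ and $\Delta m^2$ be the smallest and largest mass splittings. Then
\begin{equation}
\Omega=\tfrac12(\delta m^2L-\Delta m^2\ell)\approx2.3\cdot10^4\ {\rm GeV}
\end{equation}
is positive.

\begin{lemma}\label{le:coh}
Let the potential be energy independent and otherwise arbitrary. For a neutrino starting in a fixed state, let $I(E)$ be the exact probability of detecting $\nu_\mu$ minus its incoherent value. If $E^2g(E)$ has total variation $\mathrm{Var}(E^2g)$ and vanishes at $0$ and $\infty$, then
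\[
\Big|\int g\,I\,dE\Big|\le\frac{\pi}{2\Omega}\,\mathrm{Var}(E^2g).
\]
\end{lemma}

\begin{proof}
Put $\xi=1/E$. The amplitude is $\sum_iB_i(\xi)e^{-im_i^2L\xi/2}$, where $B_i$ contains the evolution in matter. Shift all $m_i^2$ so that $|m_i^2|\le\Delta m^2/2$. For complex $\xi$ only the mass term changes the norm of the state. Hence $B_i$ is entire and $|B_i|\le\exp(\Delta m^2\ell\,|{\rm Im}\,\xi|/4)$, whatever the potential. By the Paley--Wiener--Schwartz theorem, $B_iB_j^*$ on the real axis contains only frequencies $|\omega|\le\Delta m^2\ell/2$. For $i\ne j$ the vacuum phase shifts them by at least $\delta m^2L/2$. So $I$ has no frequencies in $(-\Omega,\Omega)$.

Bohr's inequality~\cite{Hor} states that such a function has a primitive, with the same spectral gap, bounded by $\pi\sup|I|/(2\Omega)$. Here $|I|\le1$. Write the integral as $\int E^2g\,I\,d\xi$ and integrate by parts.
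\end{proof}

For smooth $g$ the last step can be repeated. A normalized weight $g\propto E^2e^{-E/E_0}$ then gives the bound $145\,(E_0/\Omega)^2$. This is $0.013$ for $E_0=220$~GeV, typical of the hardest spectra that leave the Sun. With flavor blind absorption the lemma also applies to a scattered neutrino, starting from its last scattering. From now on we adopt~\eqref{eq:N}.

\subsection{The range of the signal}

Scattering is negligible for $m\ll100$~GeV. Define $N_\alpha=\sum_{\nu,\bar\nu}\int A\,s_\alpha\,dE$.

\begin{proposition}\label{pr:transp}
Neglect scattering, let $w_i=|U_{\mu i}|^2$, and let $s_\tau-s_\ell$ have one sign. For any NSI the rate lies between
\begin{equation}\label{eq:range}
N_\ell+w_-(N_\tau-N_\ell)\qquad\text{and}\qquad N_\ell+w_+(N_\tau-N_\ell).
\end{equation}
For a source at the center, both ends are approached by constant couplings $\e^u$ and $\e^d$.
\end{proposition}

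\begin{proof}
At the surface $\rho=s_\ell+(s_\tau-s_\ell)|\psi\rangle\langle\psi|$, where $\psi$ is the evolved $\nu_\tau$. Since $w_-\le\langle\psi|W|\psi\rangle\le w_+$, the bounds follow.

Now let $v(r)=[Y_n(0)-Y_n(r)]/[Y_n(0)-Y_n(R)]$. By~\eqref{eq:eps}, constant quark couplings can produce
\[
\e(r)=\Lambda\,[(1-v)\Pi_\tau+v\Pi_i].
\]
The bracket has eigenvalues $0$ and $\frac12\big[1\pm\sqrt{1-4v(1-v)(1-|U_{\tau i}|^2)}\,\big]$. The largest is simple for every $v$, because $U_{\tau i}\ne0$. Its eigenvector is $\nu_\tau$ at the center and $\nu_i$ at the surface. The rest of $H$ is bounded and independent of $\Lambda$. For a smooth profile with $N_e>0$, the adiabatic theorem~\cite{Kato} gives $\psi\to\nu_i$ up to a phase as $\Lambda\to\infty$. Antineutrinos follow the conjugate eigenvector to $\bar\nu_i$. Choose $i$ with $w_i=w_-$ or $w_+$.
\end{proof}

Let $K$ be the ratio of the larger end of~\eqref{eq:range} to the smaller. The standard rate $N_{SM}$ lies in the same interval, so $1/K\le N/N_{SM}\le K$. Thus no NSI in the Sun can weaken a limit by more than $K$.

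Table~\ref{tab:2} gives $K$ for a response $A\propto E^2$. In tau decay the second moments of the $\nu_\mu$ and $\nu_\tau$ energy fractions are about $0.023$ and $0.18$, so $N_\ell/N_\tau\approx0.13$. For $W^+W^-$ the decay $W\to\tau\nu$ adds about 20\% to $N_\tau$. For $b\bar b$ we assume $s_\tau\le s_\ell$ and show the worst case, $s_\tau=0$.

\begin{table}[ht]\centering
\begin{tabular}{|l|c|cc|cc|}\hline
&&\multicolumn{2}{c|}{NH}&\multicolumn{2}{c|}{IH}\\
channel&$N_\ell:N_\tau$&range&$K$&range&$K$\\\hline
$\tau^+\tau^-$&$0.13:1$&0.23--0.53&2.3&0.26--0.60&2.3\\
$W^+W^-$&$0.85:1$&0.87--0.92&1.06&0.87--0.93&1.07\\
$b\bar b$&$1:0$&0.54--0.89&1.6&0.46--0.85&1.8\\
$\tau^+\tau^-$, $\nu_e$ events&$0.13:1$&0.15--0.72&4.8&0.15--0.72&4.8\\\hline
\end{tabular}
\caption{\label{tab:2}The range~\eqref{eq:range} over all NSI, in units of $\max(N_\ell,N_\tau)$.}
\end{table}

For $\tau^+\tau^-$ we have $K>1.3/0.7$, so no 30\% band contains all NSI. The couplings used in the proof are, however, far larger than experiment allows. The changes of the electron neutrino spectra found in~\cite{Dem} are already comparable to the full range.

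\section{Full transport analysis}

\subsection{Arbitrary NSI}

With scattering, the flavor of a neutrino decides whether it is lost or regenerated, and the argument above fails. We follow the eigenvalues of $\rho$ instead. Let $F_k(X)$ and $G_k(X)$ be the sums of the $k$ largest and the $k$ smallest eigenvalues of $X$. By Ky Fan's principle~\cite{Fan} they are the maximum and minimum of $\tr(QX)$ over projectors $Q$ of rank $k$.

For $k=1,2,3$ define $u_k(r,E)$ and $l_k(r,E)$, together with their antineutrino partners, by
\begin{align}
\partial_ru_k&=-\gamma u_k+\Delta u_1+\cN u_k+F_k\big(\diag(\cL\bar u_1,\cL\bar u_1,\cT u_1)\big),\label{eq:u}\\
\partial_rl_k&=-\gamma l_k+\cN l_k+G_k\big(\diag(\cL\bar l_1,\cL\bar l_1,\cT l_1)\big),\label{eq:l}
\end{align}
with initial values $u_k=F_k(\rho_0)$ and $l_k=G_k(\rho_0)$. The right sides are Lipschitz in $L^1(dE)$, so the solutions exist and are unique. They do not depend on $H$.

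\begin{theorem}\label{th:main}
For any source $\rho_0\ge0$ and any Hermitian $H(r,E)$ and $\bar H(r,E)$ integrable in $r$, one has $l_k\le G_k(\rho)$ and $F_k(\rho)\le u_k$. Consequently $N[l]\le N\le N[u]$, where
\begin{equation}\label{eq:bound}
N[u]=\sum_{\nu,\bar\nu}\int dE\,A\,\big[(w_+-w_0)u_1+(w_0-w_-)u_2+w_-u_3\big]_{r=R}
\end{equation}
and $N[l]$ is defined in the same way.
\end{theorem}

\begin{proof}
Fix $E$. Both $\rho$ and $F_k(\rho)$ are absolutely continuous in $r$. Take a point $r$ where both are differentiable, and let $Q$ project on $k$ top eigenvectors of $\rho(r)$. The function $F_k(\rho(r'))-\tr[Q\rho(r')]$ is non-negative and vanishes at $r'=r$. Hence $\partial_rF_k(\rho)=\tr(Q\,\partial_r\rho)$.

Since $Q$ commutes with $\rho$,
\[
\tr(Q[H,\rho])=0,\qquad
0\le\tfrac12\tr(Q\{\Pi_\tau,\rho\})=(Q\rho)_{\tau\tau}\le F_1(\rho).
\]
Ky Fan's principle at each parent energy gives $\tr(Q\,\cN\rho)\le\cN F_k(\rho)$. The last two terms of~\eqref{eq:tr} form a diagonal matrix. Its entries can only grow when $\rho_{\tau\tau}$ and $\bar\rho_{\tau\tau}$ are replaced by $F_1(\rho)$ and $F_1(\bar\rho)$. Therefore the functions $F_k(\rho)$ satisfy~\eqref{eq:u} with $\le$ in place of equality.

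Let $d(r,E)$ be the largest of the positive parts $(F_k(\rho)-u_k)_+$, over $k$ and over both species. Wherever $F_k(\rho)>u_k$,
\[
\partial_r(F_k(\rho)-u_k)\le(\Delta+\cN+\cT+2\cL)\,d .
\]
Integrating over $r$ and $E$ gives $\|d(r)\|_1\le C\int_0^r\|d\|_1\,dr'$ for a constant $C$. Gronwall's lemma implies $d=0$.

For the lower bound let $Q$ project on $k$ bottom eigenvectors. The term with $\Delta$ is non-negative and can be dropped, and $\rho_{\tau\tau}\ge G_1(\rho)$. So the $G_k(\rho)$ satisfy~\eqref{eq:l} with $\ge$, and the same comparison applies.

Finally, $W=(w_+-w_0)Q_1+(w_0-w_-)Q_2+w_-\mathbb 1$, where $Q_k$ is a projector of rank $k$. The coefficients are non-negative and $l_k\le\tr(Q_k\rho)\le u_k$.
\end{proof}

One consequence needs no knowledge of the mixing. Let $n$ solve $\partial_rn=-\gamma n+\cN n$ with initial value $\min(s_\ell,s_\tau)$. Then $l_1\ge n$, so $\rho\ge n\mathbb 1$ and
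\begin{equation}\label{eq:floor}
N\ge\sum_{\nu,\bar\nu}\int dE\,A\,n(R,E).
\end{equation}
This holds for any NSI in the Earth as well, and it does not use the loss of coherence. The $W^+W^-$ source is nearly democratic, so at any mass NSI can remove little more than the regenerated part of its signal.

The theorem extends to NSI in NC scattering. The gain term is then a sum of integrals of $C\rho C^\dagger$, with flavor matrices $C$, and the loss term is $-\frac12\{\hat\gamma,\rho\}$. If $c_\pm$ are the extreme singular values of $C$, then $F_k(C\rho C^\dagger)\le c_+^2F_k(\rho)$ and $G_k(C\rho C^\dagger)\ge c_-^2G_k(\rho)$. Also, $\tr(\hat\gamma Q\rho)/\tr(Q\rho)$ lies between the extreme eigenvalues of $\hat\gamma$. The proof goes through with the largest gain and smallest loss in~\eqref{eq:u}, and the reverse in~\eqref{eq:l}.

\subsection{Strong position independent NSI}

The column of the Sun is large, $\sqrt2G_F\int N_e\,dr\approx4\cdot10^3$. Even $\e\sim10^{-2}$ therefore makes the matter phases fast. We describe this by
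\begin{equation}\label{eq:strong}
H=H_0+\Lambda N_e(r)M,\qquad\bar H=\bar H_0-\Lambda N_e(r)M^*,\qquad\Lambda\to\infty .
\end{equation}
Here $H_0$ is bounded, and $M$ is a constant Hermitian matrix with distinct eigenvalues and eigenvectors $|k\rangle$.

\begin{lemma}\label{le:av}
Suppose that $\rho_0$ commutes with $M$, or that the production points have an integrable density along the path. Then $\rho(R)$ converges in $L^1$ to the solution of the following equation: drop the commutator in~\eqref{eq:tr}, and keep only the diagonal part, in the basis $|k\rangle$, of the right side and of the source.
\end{lemma}

\begin{proof}
Let $X=\int_0^rN_e\,dr'$, and rotate $\rho$ by $e^{i\Lambda XM}$ and $\bar\rho$ by its conjugate. The generator becomes a finite sum $\sum_\omega e^{i\Lambda\omega X}L_\omega(r)$ of operators bounded on $L^1$. The $n$th term of the Dyson series is bounded by ${\rm const}^n/n!$, uniformly in $\Lambda$. In the variables $X(r_j)$, the Riemann--Lebesgue lemma removes every contribution with some $\omega_j\ne0$. A distributed source adds one more integral, which removes its off-diagonal part. The remaining generator $L_0$ is the average over the rotation. On diagonal matrices it gives the diagonal part of the right side of~\eqref{eq:tr}, and the diagonal part of $[H_0,\rho]$ vanishes.
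\end{proof}

In particular, a flavor diagonal $M$ switches the oscillations off. Let $\diag(n_\ell,n_\ell,n_\tau)$ be the solution of~\eqref{eq:tr} with $H=0$ and source~\eqref{eq:src}.

\begin{proposition}\label{pr:opt}
Take $w_i=|U_{\mu i}|^2$ and a source at the center, and allow energy independent potentials with any radial dependence. At any mass:

(a) $N[l]$ is the infimum of the rate if the source has a single flavor;

(b) $N[u]$ is the supremum if $s_\tau\ge s_\ell$ and $\cT n_\tau\ge\cL\bar n_\tau$ for both species.
\end{proposition}

\begin{proof}
A layer of vanishing thickness with fixed $\int V dr$ applies any chosen unitary matrix to neutrinos, and its conjugate to antineutrinos.

(a) Turn the source into $\nu_e$ with a layer at the center, and switch off the oscillations. No taus are produced, so the flux equals $l_3$, while $l_1=l_2=0$. A layer at the surface turns $\nu_e$ into the mass state with weight $w_-$.

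(b) Switch off the oscillations. Under the hypotheses, $(n_\tau,\,n_\tau+n_\ell,\,n_\tau+2n_\ell)$ solves~\eqref{eq:u}. A layer at the surface turns $\nu_\tau$ into the mass state with weight $w_+$.
\end{proof}

The last condition in (b) always holds if the secondary $\nu_e$ and $\nu_\mu$ are neglected.

For a general $M$ define
\begin{equation}\label{eq:Pw}
a_k=|\langle k|\nu_\tau\rangle|^2,\qquad P=\sum_ka_k^2\in[\tfrac13,1],\qquad w=\sum_ka_k\langle k|W|k\rangle .
\end{equation}
The number $P$ is the probability that a neutrino born as $\nu_\tau$ is still $\nu_\tau$ at its next CC interaction. Flavor conserving NSI have $P=1$, and a non-zero $\e_{\mu\tau}$ alone gives $P=1/2$.

\begin{theorem}\label{th:const}
Let $\Delta=0$, and let the source~\eqref{eq:src} be distributed as in Lemma~\ref{le:av}. In the limit~\eqref{eq:strong} the rate depends on $M$ only through $P$ and $w$:
\[
N\to\sum_{\nu,\bar\nu}\int dE\,A\,[wx+(1-w)y]_{r=R}.
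\]
The fluxes $x$ and $y$ have sources $s_\tau$ and $s_\ell$ and obey
\begin{equation}\label{eq:xy}
\partial_rx=-\gamma x+\cN x+\cT j,\qquad
\partial_ry=-\gamma y+\cN y+\cL\bar j,\qquad j=Px+(1-P)y .
\end{equation}
\end{theorem}

\begin{proof}
The diagonal part of $\Pi_\tau$ is $D=\sum_ka_k|k\rangle\langle k|$, and $D_{\tau\tau}=P$. So $\rho=xD+y(1-D)$ has $\rho_{\tau\tau}=j$ and solves the equation of Lemma~\ref{le:av}. It remains to use $\tr(WD)=w$ and $\tr W=1$.
\end{proof}

\subsection{Heavy dark matter}

Each regeneration now carries a factor that depends on $P$, and heavier dark matter needs more regenerations. We make this explicit for the $\tau^+\tau^-$ channel in the following model.

\begin{itemize}
\item All flavors have the same cross section, linear in energy. Then $\gamma\,dr=E\,dt$, where the column variable $t$ runs from $0$ to $1/E_\odot$. A column of $9\cdot10^{35}$ nucleons per cm$^2$, with $\sigma/E\approx0.8$ and $0.5$ in units of $10^{-38}$~cm$^2$/GeV, gives $E_\odot\approx140$~GeV for $\nu$ and $220$~GeV for $\bar\nu$.
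\item A fraction $f=1/4$ of the interactions is NC. The outgoing lepton keeps an energy fraction $z$ with density $az^{a-1}$, where $a=1$ for $\nu$ and $a=2$ for $\bar\nu$.
\item A tau decay gives a $\nu_\tau$ with density $bz^{b-1}$. We take $b=0.8$, which approximately reproduces the mean logarithmic energy loss. It gives $\nu_e$ and $\nu_\mu$ with probability $\beta=0.174$ each. These are assigned the same spectrum and species as the $\nu_\tau$. This replaces $\cL\bar\rho_{\tau\tau}$ by $\beta\cT\rho_{\tau\tau}$ and leaves all the proofs unchanged.
\item The source is one tau of energy $m$. It is shrunk to the center after the limit $\Lambda\to\infty$. The response is $A=E^2$, and the threshold is sent to zero.
\end{itemize}

The two species now decouple. Let $x_p$ solve $\partial_tx=-Ex+\cN x+p\,\cT x$ with initial value $s_\tau$, the operators being taken per unit $t$. Put $T_p=\int E^2x_p\,dE$ at the surface. Substitution shows that
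\[
u_k=[1+(k-1)\beta]\,x_1,\qquad(l_1,l_2,l_3)=(\beta,\,2\beta,\,1+2\beta)\,x_\beta,
\]
and that $y=\beta x$ in~\eqref{eq:xy}. Theorems~\ref{th:main} and~\ref{th:const} become
\begin{gather}
[\beta+(1-\beta)w_-]\,T_\beta\le N\le[\beta+(1-\beta)w_+]\,T_1\quad\text{for any NSI},\label{eq:m1}\\
N\to[\beta+(1-\beta)w]\,T_p,\quad p=\beta+(1-\beta)P,\quad\text{for strong constant NSI}.\label{eq:m2}
\end{gather}

The moments $M_s=\int E^sx_p\,dE$ obey $\partial_tM_s=-\psi_p(s)M_{s+1}$, where
\[
\psi_p(s)=1-\frac{a}{s+a}\Big[f+\frac{(1-f)\,p\,b}{s+b}\Big]=\frac{(s+\kappa)(s+\kappa')}{(s+a)(s+b)} .
\]
The numbers $\kappa<\kappa'$ are the roots of
\begin{equation}
[a(1-f)-\kappa]\,(b-\kappa)=a(1-f)\,b\,p .
\end{equation}
Thus $\kappa=0$ for $p=1$ and $\kappa>0$ for $p<1$. Initially $M_s=bm^s/(s+b)$. The Taylor series in $t$ converges to $M_s$, because $M_{s+n}\le m^nM_s$ and $\psi_p$ is bounded. It sums to
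\begin{equation}\label{eq:hyp}
M_s(t)=\frac{bm^s}{s+b}\;{}_2F_2(s+\kappa,\,s+\kappa';\,s+a,\,s+b+1;\,-mt).
\end{equation}
With $s=2$ and $t=1/E_\odot$, this gives~\eqref{eq:m1} and~\eqref{eq:m2} in closed form at every mass. The expansion of ${}_2F_2$ at large argument~\cite{DLMF} yields
\begin{equation}\label{eq:asym}
T_p\simeq E_\odot^2\,\frac{b\,\Gamma(2+a)\,\Gamma(2+b)\,\Gamma(\kappa'-\kappa)}{\Gamma(2+\kappa')\,\Gamma(a-\kappa)\,\Gamma(1+b-\kappa)}\Big(\frac{m}{E_\odot}\Big)^{-\kappa}.
\end{equation}
Table~\ref{tab:3} lists the ratio $T_p/T_1\simeq c\,(m/E_\odot)^{-\kappa}$. At 10~TeV the two sides of~\eqref{eq:m1} differ by a factor of about 10. In this model no NSI in the Sun can weaken the limit by more than that.

\begin{table}[ht]\centering
\begin{tabular}{|l|c|ccc|ccc|}\hline
&&\multicolumn{3}{c|}{$\nu$}&\multicolumn{3}{c|}{$\bar\nu$}\\
&$p$&$\kappa$&$c$&10 TeV&$\kappa$&$c$&10 TeV\\\hline
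$P=1$&1&0&1&1&0&1&1\\
$P=1/2$&0.587&0.181&1.15&0.53&0.241&1.25&0.50\\
$P=1/3$&0.449&0.255&1.23&0.41&0.337&1.38&0.38\\
lower bound&0.174&0.451&1.61&0.24&0.574&1.90&0.21\\\hline
\end{tabular}
\caption{\label{tab:3}The ratio $T_p/T_1$ from~\eqref{eq:asym}. The next terms of the expansion change the 10~TeV entries by less than 2\%.}
\end{table}

It remains to compare with the Standard Model, where vacuum oscillations also remove some $\nu_\tau$. Suppose that the solar profile satisfies $r(t)\le-h\ln(1-tE_\odot)$. This holds if $h$ bounds the ratio of the remaining column to the local density. In the solar model~\cite{BP} this ratio is largest at the center, where it is about $10^5$~km. Define
\begin{equation}\label{eq:eta}
\eta=2\zeta(3)(1-\beta)(1-f)\,Z\,\psi_1(1)\Big(\frac{\Delta m^2h}{4E_\odot}\Big)^2,\qquad Z=\frac{ab}{(a+2)(b+2)} .
\end{equation}
For $h=10^5$~km one finds $\eta=0.51$ for $\nu$ and $0.27$ for $\bar\nu$.

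\begin{theorem}\label{th:power}
In the model, with standard three-flavor oscillations, the flux $x$ of neutrinos born as $\nu_\tau$ satisfies
\[
\int E^2x(R,E)\,dE\ge(1-\eta-o(1))\,T_1\qquad\text{as }m\to\infty .
\]
If $\eta<1$, every strong constant NSI with $P<1$ has $N/N_{SM}=O(m^{-\kappa})$ with $\kappa>0$.
\end{theorem}

\begin{proof}
Write $\rho=\beta x\mathbb 1+(1-\beta)\tilde\rho$, where $\tilde\rho$ describes the neutrinos born as $\nu_\tau$ and $x=\tr\tilde\rho$. Then $\partial_tx=-Ex+\cN x+\cT j$, with $j=\beta x+(1-\beta)\tilde\rho_{\tau\tau}\le x$. Hence $x\le x_1$.

The standard potential annihilates $\nu_\tau$. So the angle between a state and $\nu_\tau$ grows at a rate of at most $\|(1-\Pi_\tau)H\nu_\tau\|\le\Delta m^2/4E$. Each neutrino in $\tilde\rho(r,E)$ has traveled a distance of at most $r$, with energy at least $E$. Therefore
\[
x-j\le(1-\beta)\,(\Delta m^2r/4E)^2\,x_1 .
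\]
Take the second moment of the equation for $x_1-x\ge0$:
\begin{align*}
\partial_tM_2[x_1-x]&=-\psi_1(2)M_3[x_1-x]+(1-f)Z\int E^3(x-j)\,dE\\
&\le(1-f)(1-\beta)\,Z\,(\Delta m^2r/4)^2\,M_1[x_1].
\end{align*}
By~\eqref{eq:hyp}, $tM_1[x_1]$ is a bounded function of $mt$ with limit $\mu=ab/\kappa'$, and $T_1\to\mu E_\odot^2/\psi_1(1)$. Integrate over $t$, using dominated convergence and $\int_0^1\ln^2(1-v)\,dv/v=2\zeta(3)$. This gives the first claim.

For the second claim, $\rho\ge\beta x\mathbb 1$ implies $N_{SM}\ge\beta(1-\eta-o(1))T_1$. On the other hand $N\le T_p$ by~\eqref{eq:m2}. Now apply~\eqref{eq:asym}.
\end{proof}

We end with the allowed value $\e_{\mu\tau}=-0.01$, a benchmark of~\cite{Dem}. What follows is an estimate and not a theorem.

At the center the NSI splitting is $8\cdot10^{-4}$~km$^{-1}$, some sixty times the vacuum splitting at 500~GeV. It equals the CC rate at $E_Z\approx15$~TeV for $\nu$ and $23$~TeV for $\bar\nu$. Averaging the oscillation over an exponentially distributed free path replaces $P=1/2$ by $\frac12+\frac12E^2/(E^2+E_Z^2)$, the usual damping by collisions~\cite{Sto}. Weighting the parent energy with its yield $E^{-\kappa}$, we find that this raises $T_p$ at 10~TeV by about 9\% for $\nu$ and 4\% for $\bar\nu$.

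In the outer layers $\nu_\mu$ and $\nu_\tau$ mix almost maximally, with or without this NSI, so we take $w$ to be the same in both cases. With a detector response for $\bar\nu$ equal to $2/3$ of that for $\nu$, antineutrinos give about 70\% of the rate. The integral behind~\eqref{eq:eta} is dominated by $r\gtrsim0.1R$, where $h\approx8\cdot10^4$~km is enough. The weighted $\eta$ is then $0.22$. Letting the standard loss vary from zero to this value gives
\begin{equation}\label{eq:est}
N/N_{SM}\approx0.5\text{--}0.7\qquad\text{at }m=10\ {\rm TeV}.
\end{equation}
As a check, Table~\ref{tab:3} extrapolated to 1~TeV gives about $0.85$ before the standard loss is included. The simulation in~\cite{Dem} gave about $0.9$.

\section{Conclusions}

We have bounded the neutrino signal from dark matter annihilation in the Sun for every NSI potential, at every mass, with scattering and regeneration included. For light dark matter the bounds are the exact range of the signal. NSI in the Sun can then weaken a limit by at most a factor of about 2.3 for $\tau^+\tau^-$, 1.8 for $b\bar b$ and 1.07 for $W^+W^-$. For heavy dark matter, flavor changing NSI interrupt the chain of $\nu_\tau$ regenerations. In the solvable model the signal falls as a power of the mass, so the 30\% of~\cite{Dem} does not extend to all masses and couplings.

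The analysis has limitations. The extreme values of the bounds are reached with couplings that experiment excludes, and the range over allowed couplings may be much narrower. With scattering, optimality is proved only in the two cases of Proposition~\ref{pr:opt}. The numerical ranges leave out matter effects in the Earth, although Theorem~\ref{th:main} allows for them through $w_i$, and~\eqref{eq:floor} does not depend on them. The power law is derived in a model and in the limit of a strong potential. At fixed $\e_{\mu\tau}$ the suppression levels off for $m\gg E_Z$. The estimate~\eqref{eq:est} ignores electroweak radiation and uses simplified spectra. It suggests that allowed NSI matter for the multi-TeV limits of~\cite{IC}, and it should be tested by a full simulation.

\end{document}
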